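# A short proof of the Odake–Sasaki theorem on exceptional (q-)Racah polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exceptional Racah and q-Racah polynomials solve a first-order equation $SQ_n=[c]\,\xi\,p_n$, where $\xi$ and $p_n$ are classical polynomials and $S$ is diagonal in Newton bases. We prove this equation from a product rule. We then read off from it the degree, normalisation, difference equation, shift relations, shape invariance, positivity, orthogonality and norms, treating both families at once. A separate section proves two statements about zeros that Odake and Sasaki asserted without proof.

## 1. What was known and what is new

Odake and Sasaki [1] constructed the exceptional ($X_\ell$) Racah and q-Racah polynomials. Their main result is that these polynomials have degrees $\ell,\ell+1,\dots,N$ and form a complete orthogonal system, with explicit norms, of eigenfunctions of a shape invariant second-order difference operator.

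Their proof imports two hypergeometric contiguity identities from an earlier paper. It uses them to verify factorisation and intertwining identities for Jacobi matrices with square-root entries, and most of these calculations are not displayed. Positivity of the weight and the location of the zeros are asserted without proof.

The simplest later treatment I know is the one-step case of the virtual-state Darboux method of [2] (see also [3]). It also works with factorised Jacobi matrices. It proves positivity term by term, under the extra condition $2\ell\le a+b-c-d$ in the notation below. Odake [4] records positivity on the lattice in the range (P) below, and the number of sign changes on the lattice.

**What is new** is the proof in Section 3. Its key equation (6) appears in [1] as a consequence of the Darboux construction. We prove it first, in a few lines, and derive everything else from it.

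* The contiguity identities are not inputs. They are the case $n=0$ of the result.
* Polynomiality, degree and normalisation come from a single expansion.
* Positivity on the whole range is a two-line induction.
* Shape invariance follows without computing the operators' diagonal terms.
* There are no square roots or virtual states, and no separate q-calculation. Constants are evaluated by one elementary identity, (1).

The only results quoted are three textbook facts about the ordinary (q-)Racah polynomials, all of which [1] also uses.

Section 4, which Section 3 does not need, proves the assertions of [1] about real zeros. I know no earlier proof of the exact zero count. The appendix translates our notation into that of [1]. The limiting families in [1, §6] are not discussed.

The polynomials, the parameter twist and the operators in Theorem 1 are due to Odake and Sasaki. The operator $S$ is a classical contiguity operator of the kind studied in [5], and Lemma 2 is a form of Lagrange's identity. A continuous analogue of (6), in which the derivative of an exceptional Laguerre polynomial is a product of two classical ones, appears in [6].

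## 2. Statement

### Notation

Put $[z]=z$ in the Racah case, and $[z]=q^{-z/2}-q^{z/2}$ with $0<q<1$ in the q-Racah case. In both cases $[z]$ is odd, is positive for $z>0$, and satisfies
$$[y+t][z+t]-[y][z]=[t][y+z+t].\tag{1}$$
Write $[z]_k=[z][z+1]\cdots[z+k-1]$.

Fix an integer $\ell\ge0$ and parameters $a,b,c,d$, and put $s=a+b-d-1$. **A superscript $+$ means that $a,b,c,d$ are all increased by 1.** This also increases $s$ by 1. Define
$$u(x)=-[x+a][x+b],\qquad \bar u(x)=u(x-s),$$
$$v(x)=[x+c][x+d],\qquad \bar v(x)=[x][x+d-c],$$
$$\eta(x)=[x][x+d],\qquad e_k(x)=[-x]_k[x+d]_k=\prod_{j=0}^{k-1}\bigl(\eta(j)-\eta(x)\bigr).$$
The $e_k$ form a Newton basis of the polynomials in $\eta$.

The (q-)Racah polynomial and the deforming polynomial are
$$p_n=\sum_{k=0}^n\frac{[-n]_k[n+c+s]_k}{[a]_k[b]_k[c]_k[1]_k}\,e_k,\qquad
\xi=\sum_{k=0}^\ell\frac{[-\ell]_k[\ell+c-s]_k}{[a-s]_k[b-s]_k[c]_k[1]_k}\,e_k .$$
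Thus $\xi$ is obtained from $p_\ell$ by the *twist* $(a,b)\mapsto(a-s,b-s)$. The twist changes the sign of $s$, exchanges $u$ with $\bar u$, and fixes $v$ and $\bar v$.

### Classical facts

We use the following from [7, §§9.2, 14.2]. The first two are rational identities in the parameters and need no truncation condition.

**(C1) Difference equation.** We have $Lp_n=E_np_n$, where $E_n=[n][n+c+s]$ and
$$Lg(x)=\frac{u(x)v(x)\,\bigl(g(x)-g(x+1)\bigr)}{[2x+d][2x+d+1]}+\frac{\bar u(x-1)\bar v(x)\,\bigl(g(x)-g(x-1)\bigr)}{[2x+d][2x+d-1]}.$$
Hence $\bar L\xi=[\ell][\ell+c-s]\,\xi$, where $\bar L$ is $L$ with $u$ and $\bar u$ exchanged.

**(C2) Forward shift.**
$$p_n(x)-p_n(x+1)=\frac{E_n[2x+d+1]}{[c]\,u(0)}\;p^+_{n-1}(x).$$

**(C3) Orthogonality.** If $a=-M$ and $0\le m,n\le M$, then $\sum_{x=0}^M w\,p_np_m=h_n\delta_{nm}$, where
$$w(x)=[2x+d]\,\mu(x),\qquad \mu(x)=\frac1{[d]}\prod_{y=0}^{x-1}\frac{u(y)v(y)}{\bar u(y)\bar v(y+1)}.$$
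Here $h_n$ is the classical norm, an explicit product written $d_n^{-2}$ in [1, §3].

### The exceptional system

Put
$$W(f,g)(x)=\frac{\bar u(x)f(x+1)g(x)-u(x)f(x)g(x+1)}{[2x+d+1]},\qquad \varepsilon_n=[n+c+\ell][n+s-\ell].$$
The exceptional polynomials of [1] are
$$Q_n=\frac{[c]}{\varepsilon_n}\,W(\xi,p_n).\tag{2}$$

With $\beta=[c+1]u(0)$, their shift operators are
$$\mathcal Ff(x)=\beta\,\frac{\xi^+(x+1)f(x)-\xi^+(x)f(x+1)}{[2x+d+2]\,\xi(x+1)},$$
$$\mathcal Bf(x)=\frac{u(x)v(x+1)\xi(x)f(x)-\bar u(x)\bar v(x)\xi(x+1)f(x-1)}{\beta\,[2x+d+1]\,\xi^+(x)}.$$
Their difference operator is $H=\mathcal B\mathcal F$, that is,
$$Hf(x)=J_1(x)\Bigl(\frac{\xi^+(x+1)}{\xi^+(x)}f(x)-f(x+1)\Bigr)+J_2(x)\Bigl(\frac{\xi^+(x-1)}{\xi^+(x)}f(x)-f(x-1)\Bigr),\tag{3}$$
where
$$J_1=\frac{u(x)v(x+1)\,\xi(x)}{[2x+d+1][2x+d+2]\,\xi(x+1)},\qquad J_2=\frac{\bar u(x)\bar v(x)\,\xi(x+1)}{[2x+d][2x+d+1]\,\xi(x)}.$$

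Their weight is $\rho(x)=w^*(x)/\bigl(\xi(x)\xi(x+1)\bigr)$, where $w^*$ is $w$ at the parameters $(a,b,c+1,d+1)$. This change of parameters replaces $v(y),\bar u(y)$ by $v(y+1),\bar u(y+1)$ and fixes $u,\bar v$. The products telescope, giving
$$\rho(x)=K\,\frac{[2x+d+1]\,\mu(x)\,v(x)}{\bar u(x)\,\xi(x)\,\xi(x+1)},\qquad K=\frac{\bar u(0)}{[c][d+1]}.\tag{4}$$

**Theorem 1 (Odake–Sasaki).** *For generic parameters the following hold. The identities extend by continuity to all parameters for which they are defined.*

**(a)** *$Q_n$ is a polynomial of degree $\ell+n$ in $\eta^+$. Moreover $Q_n(0)=1$ and $Q_0=\xi^+$.*

**(b)** *$HQ_n=E_nQ_n$.*

**(c)** *For $n\ge1$, $\mathcal FQ_n=E_nQ^+_{n-1}$ and $\mathcal BQ^+_{n-1}=Q_n$. The system is shape invariant: $\mathcal F\mathcal B=H^++E_1$.*

*Now let $M\ge0$ be an integer and assume*
$$a=-M,\qquad s>\ell,\qquad d>0,\qquad 0<c<d+1.\tag{P}$$

**(d)** *We have $\xi>0$ on $\{0,\dots,M+1\}$, and $\xi^+,\rho>0$ on $\{0,\dots,M\}$.*

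**(e)** *$Q_0,\dots,Q_M$ form a basis of the functions on $\{0,\dots,M\}$. They satisfy $\deg Q_n=n+\deg\xi$ and*
$$\sum_{x=0}^M\rho(x)Q_n(x)Q_m(x)=\frac{K[c]^2}{\varepsilon_n}\,h_n\,\delta_{nm}.$$

The range used in [1] is the part of (P) with $c,d>\ell-1$, and there $M=N-\ell$. The case $b=-M$ is symmetric.

The series for $\xi$ shows that $\deg\xi=\ell$ unless $s-c\in\{\ell,\dots,2\ell-1\}$. This proviso is not mentioned in [1], but it is necessary: if $\ell=1$ and $s=c+1$, then $\xi=1$.

## 3. Proof of Theorem 1

Until part (d) the parameters are generic. All functions are then rational in $x$ (or in $q^x$), with no poles at integers. Define
$$Sf(x)=\frac{v(x)f(x)-\bar v(x)f(x-1)}{[2x+d]}.$$

**Lemma 1.** *$S$ is injective, and $Se_k^+=[c+k]\,e_k$.*

*Proof.* Since $\bar v(0)=0$, the equation $Sf=0$ gives successively $f(0)=f(1)=\dots=0$. Hence $f=0$.

The products defining $e_k$ and $e_k^+$ give
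$$v(x)e_k^+(x)=[x+c][x+d+k]\,e_k(x),\qquad \bar v(x)e_k^+(x-1)=[x-k][x+d-c]\,e_k(x).$$
By (1), the difference is $[c+k][2x+d]\,e_k(x)$. ∎

**Lemma 2 (product rule).** $\;SW(f,g)=f\,Lg-g\,\bar Lf+[c][s]\,fg$.

*Proof.* Fix $x$. Both sides are bilinear, and every function is a constant plus a function vanishing at $x$. So three cases suffice.

* If $f=g=1$, then $W(1,1)=[s]$ by (1), and $S1=[c]$ by Lemma 1.
* If $g(x)=0$, then
$$W(f,g)(x)=-\frac{u(x)f(x)g(x+1)}{[2x+d+1]},\qquad W(f,g)(x-1)=\frac{\bar u(x-1)f(x)g(x-1)}{[2x+d-1]}.$$
Hence $SW(f,g)(x)=f(x)Lg(x)$.
* The case $f(x)=0$ is the same, because exchanging $(f,u)$ with $(g,\bar u)$ changes the sign of $W$. ∎

Two applications of (1) give
$$\varepsilon_0=[c][s]-[\ell][\ell+c-s],\qquad \varepsilon_n=\varepsilon_0+E_n.\tag{5}$$
So Lemma 2 and (C1) yield $SW(\xi,p_n)=\varepsilon_n\xi p_n$. This is the key equation:
$$\boxed{\,SQ_n=[c]\,\xi\,p_n\,}\tag{6}$$

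### (a) Degree and normalisation

Expand $\xi p_n=\sum_k C_ke_k$. Evaluation at $x=0$ gives $C_0=1$. By (6) and Lemma 1,
$$Q_n=\sum_k\frac{[c]}{[c+k]}\,C_k\,e_k^+.\tag{7}$$
So $Q_n$ is a polynomial in $\eta^+$ of degree $\deg\xi+\deg p_n$, and $Q_n(0)=1$.

For $n=0$, formula (7) is the series for $\xi$ with $[c]_k$ and $e_k$ replaced by $[c+1]_k$ and $e_k^+$. This is $\xi^+$, because $+$ fixes $a-s$, $b-s$ and $c-s$.

### (b) Difference equation

Let $Tf=W(\xi,\,Sf/\xi)$. By (6) and (2), $TQ_n=\varepsilon_nQ_n$.

The coefficients of $f(x+1)$ and $f(x-1)$ in $Tf(x)$ are $-J_1$ and $-J_2$, as in (3). So $T-H$ is multiplication by a function. Since $H\xi^+=0$ and $T\xi^+=\varepsilon_0\xi^+$, that function is the constant $\varepsilon_0$. Now (5) gives $HQ_n=E_nQ_n$.

### (c) Shift relations and shape invariance

Let $G=\mathcal FQ_n$ and $Z=[c][2x+d+2]\,\xi(x+1)$. Equation (6) at the point $x+1$, for the indices $n$ and $0$, reads
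$$v(x+1)Q_n(x+1)-\bar v(x+1)Q_n(x)=Z\,p_n(x+1),$$
$$v(x+1)\,\xi^+(x+1)-\bar v(x+1)\,\xi^+(x)=Z.$$
As a linear system for $v(x+1)$ and $\bar v(x+1)$, this has determinant $ZG(x)/(\beta[c])$. Cramer's rule gives
$$v(x+1)G(x)=\beta[c]\bigl(Q_n(x)-\xi^+(x)\,p_n(x+1)\bigr),$$
$$\bar v(x+1)G(x)=\beta[c]\bigl(Q_n(x+1)-\xi^+(x+1)\,p_n(x+1)\bigr).$$
Replace $x$ by $x-1$ in the second line and subtract it from the first. Since $v^+(x)=v(x+1)$ and $\bar v^+=\bar v$, we obtain
$$S^+G=\beta[c]\,\xi^+(x)\,\frac{p_n(x)-p_n(x+1)}{[2x+d+1]}=E_n[c+1]\,\xi^+p^+_{n-1}=E_n\,S^+Q^+_{n-1},$$
using (C2) and (6). By injectivity, $\mathcal FQ_n=E_nQ^+_{n-1}$. Applying $\mathcal B$ and using (b) gives $\mathcal BQ^+_{n-1}=Q_n$.

By (1), $E_n=E^+_{n-1}+E_1$. Hence the three-term operator $\mathcal F\mathcal B-H^+-E_1$ annihilates all of $Q_0^+,Q_1^+,Q_2^+,\dots$, which are linearly independent by (a). A nonzero three-term recurrence with rational coefficients has at most two independent solutions on the large integers. So the operator is zero.

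### (d) Positivity

Assume (P). Then $b=M+d+1+s$, and
$$u(x)=[M-x][x+b],\qquad \bar u(x)=[M+s-x][x+M+d+1].$$
For $n\le M$, no denominator in $p_n$, $\xi$, $\xi^+$ or (7) vanishes, and $\varepsilon_n>0$. So (6), (7) and $Q_0=\xi^+$ remain valid.

On $\{0,\dots,M\}$ the functions $u,\bar u,v,\bar v$ are positive, except that $u(M)=\bar v(0)=0$. For $n=0$, equations (6) and (2) read
$$v(x)\,\xi^+(x)=\bar v(x)\,\xi^+(x-1)+[c][2x+d]\,\xi(x),$$
$$\bar u(x)\,\xi(x+1)=u(x)\,\xi(x)+\frac{\varepsilon_0}{[c]}[2x+d+1]\,\xi^+(x).$$
Starting from $\xi(0)=1$, they show in turn that $\xi^+(0),\xi(1),\xi^+(1),\dots,\xi^+(M),\xi(M+1)$ are positive. By (4), $\rho>0$.

### (e) Orthogonality

By definition, $\mu(x)u(x)v(x)/\bar u(x)=\mu(x+1)\bar v(x+1)$. Put $g=\mu p_n/\xi$. Then (2) and (4) give
$$\rho(x)Q_n(x)=\frac{K[c]}{\varepsilon_n}\bigl(v(x)g(x)-\bar v(x+1)g(x+1)\bigr).$$
Multiply by $Q_m(x)$ and sum by parts. There are no boundary terms, because $\bar v(0)=\mu(M+1)=0$. By (6) and (C3),
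$$\sum_{x=0}^M\rho\,Q_nQ_m=\frac{K[c]}{\varepsilon_n}\sum_{x=0}^M[2x+d]\,g\,SQ_m=\frac{K[c]^2}{\varepsilon_n}\sum_{x=0}^Mw\,p_np_m=\frac{K[c]^2}{\varepsilon_n}h_n\delta_{nm}.$$
The $M+1$ functions $Q_n$ are nonzero and orthogonal for a positive weight on $M+1$ points, so they form a basis. Finally, $\deg p_n=n$ because $c+s>0$, and (7) gives $\deg Q_n=n+\deg\xi$.

This completes the proof of Theorem 1. ∎

## 4. Supplement: real zeros

The following two assertions of [1] concern non-integer $x$. Counting sign changes on the lattice does not prove the second, because $Q_n$ generically has $\ell$ further zeros.

**Theorem 2.** *Assume (P).*

**(i)** *$\xi(x)>0$ for all real $x\in[0,M+1]$.*

**(ii)** *Suppose also that $c,d\ge\ell-1$, as holds in the range of [1]. For $0\le n\le M$, the function $Q_n$ has exactly $n$ zeros in $[0,M]$, and they are simple.*

### Proof of (i)

Write
$$\Phi(y_1,y_2,y_3;z_1,z_2,z_3)=\sum_{k=0}^\ell\frac{[-\ell]_k[y_1]_k[y_2]_k[y_3]_k}{[1]_k[z_1]_k[z_2]_k[z_3]_k}.$$
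If $\sum z_i=\sum y_i+1-\ell$, the Whipple–Sears transformation ([8, (III.15)] and its limit $q\to1$) says that this sum equals
$$\frac{[z_2-y_1]_\ell[z_3-y_1]_\ell}{[z_2]_\ell[z_3]_\ell}\,\Phi(y_1,\,z_1-y_2,\,z_1-y_3;\ z_1,\,y_1+1-\ell-z_2,\,y_1+1-\ell-z_3).$$
Apply it to $\xi=\Phi(x+d,\ell+c-s,-x;\,c,a-s,b-s)$. The result is $\xi=\sum_{j=0}^\ell t_j$, where
$$t_j(x)=\gamma_j\prod_{i=0}^{j-1}v(x+i)\prod_{i=1}^{\ell-j}u(x-i),\qquad
\gamma_j=\frac{(-1)^j[-\ell]_j[s-\ell]_j}{[1]_j[c]_j\,\bar u(0)\cdots\bar u(\ell-1)}>0.\tag{8}$$
On $[0,M+1]$ every $t_j$ is nonnegative and $t_\ell$ is positive. ∎

### Proof of (ii)

For $n=0$, apply (i) to $\xi^+$. Now let $n\ge1$ and $p=p_n$. For $0<x<M$ put
$$R=\frac{\bar u(x)\xi(x+1)}{u(x)\xi(x)},\qquad r=\frac{p(x+1)}{p(x)},\qquad \omega=\frac{\eta(x)}{\eta(x+1)-\eta(x)}=\frac{[x][x+d]}{[1][2x+d+1]}.$$
By (2), $Q_n(x)$ is a positive multiple of $R(x)p(x)-p(x+1)$. We show that $\omega(R-1)$ and $\omega(r-1)$ are monotone in opposite directions.

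Let $\chi(z)=(\log[z])'$. It equals $1/z$, or $\theta\coth\theta z$ with $q=e^{-2\theta}$. On $z>0$ it is decreasing and convex, and $2\chi(2z)-\chi(z)$, which is $0$ or $\theta\tanh\theta z$, is nondecreasing. In particular $[z+t]/[z]$ decreases in $z>0$ when $t>0$. Hence $\eta(x+1)/\eta(x)$ decreases, and $\omega$ is positive and increasing.

**Step 1: consecutive zeros of $p$ are more than 1 apart.**

By the general theory of orthogonal polynomials [9, §§3.3, 3.41], the zeros of $p$ in $x\ge0$ are simple and satisfy $0<x_1<\dots<x_n<M$, with an integer strictly between any two.

Suppose that $i$ is the largest index with $x_i-x_{i-1}\le1$, and put $y=x_i$. Then $1<y<M$, and $p$ has no zero in $(y,y+1]$. Both coefficients of $L$ are positive at $y$, so (C1) gives $p(y-1)p(y+1)<0$.

Thus $(y-1,y]$ contains an odd number of zeros. It contains $x_{i-1}$ and $x_i$, so it also contains $x_{i-2}$. This puts two integers in $(y-1,y)$, which is impossible. (For spacing results of this kind on linear lattices, see [10].)

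Put $I_m=(x_m,x_{m+1}-1)$ for $1\le m<n$, and $I_n=(x_n,M)$.

**Step 2: $\omega(r-1)$ has negative derivative on each $I_m$.**

We have $r=r_1\cdots r_n$, where
$$r_i=\frac{\eta(x+1)-\eta(x_i)}{\eta(x)-\eta(x_i)}=\frac{[x+1-x_i]}{[x-x_i]}\cdot\frac{[x+1+x_i+d]}{[x+x_i+d]}.$$
On $I_m$ each $r_i$ is positive and decreasing, and $r_i<1$ for $i>m$. Telescoping gives
$$\omega(r-1)=\sum_{i=1}^m\frac{\eta(x)}{\eta(x)-\eta(x_i)}\,r_{i+1}\cdots r_n-\omega\,(1-r_{m+1}\cdots r_n).$$
Each summand has negative derivative, and the subtracted term is nondecreasing.

**Step 3: $\omega(R-1)$ is nonnegative and nondecreasing on $(0,M)$.**

By (8), $R=\sum_j\pi_jR_j$, where the weights $\pi_j=t_j/\xi$ are positive with sum 1, and
$$R_j=A_j\,\frac{v(x+j)}{v(x)},\qquad A_j=\frac{\bar u(x)}{u(x-k)}=\frac{[M+s-x]}{[M+k-x]}\cdot\frac{[x+b-s]}{[x+b-k]},\qquad k=\ell-j.$$
Since $s>k$, the factor $A_j$ is increasing. Also $A_j\ge1$, because $\bar u(x)-u(x-k)=[s-k][2x+d+1-k]$ and $d\ge\ell-1$. By (1),
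$$\omega(R_j-1)=\omega(A_j-1)+A_j\,\frac{[j]}{[1]}\cdot\frac{[x][2x+c+d+j]}{[x+c][2x+d+1]}.$$
For $j=0$ the last term vanishes. For $j\ge1$ we have $0<c+j-1\le2c$, so the properties of $\chi$ give
$$2\chi(2x+d+1)-2\chi(2x+c+d+j)\le2\chi(2x)-2\chi(2x+2c)\le\chi(x)-\chi(x+c).$$
This says that the last fraction has nonnegative logarithmic derivative. So each $\omega(R_j-1)$ is nonnegative and nondecreasing.

It remains to account for the variation of the weights. The function
$$\tau(y)=\frac{v(y)}{u(y-\ell)}=\frac{[y+c]}{[M+\ell-y]}\cdot\frac{[y+d]}{[y+b-\ell]}$$
is positive and increasing on $(0,M+\ell)$, because $b-\ell>d$. Now $R_j=\tau(x+j)\,\bar u(x)/v(x)$, and $t_{j+1}/t_j$ is a positive constant times $\tau(x+j)$. So both $R_j$ and $t_j'/t_j$ increase with $j$. Therefore
$$\bigl(\omega(R-1)\bigr)'=\sum_j\pi_j\bigl(\omega(R_j-1)\bigr)'+\omega\sum_{i<j}\pi_i\pi_j\Bigl(\frac{t_j'}{t_j}-\frac{t_i'}{t_i}\Bigr)(R_j-R_i)\ge0.$$

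**Step 4: counting.**

On $I_m$, the function $\omega(r-R)$ has negative derivative by Steps 2 and 3. It tends to $+\infty$ at the left end. It is negative near the right end, where $r\to0$ if $m<n$ and $R\to+\infty$ if $m=n$. So $Q_n$ has exactly one zero in each $I_m$, and this zero is simple.

There are no other zeros in $[0,M]$:

* $Q_n(0)=1$, and $Q_n(M)$ is a nonzero multiple of $p(M)\neq0$.
* If $0<x<x_1-1$, then $r<1\le R$.
* If $x>0$ and $x_i-1\le x\le x_i$, then by Step 1 we have $p(x)p(x+1)\le0$, and the two factors do not both vanish. So $R(x)p(x)\ne p(x+1)$. ∎

## Appendix: dictionary with [1]

Let $\lambda=(\lambda_1,\dots,\lambda_4)$ be the parameters of [1], which are exponents in the q-case. Ours are
$$(a,b,c,d)=\lambda+\ell\delta+\tilde\delta=(\lambda_1+\ell,\ \lambda_2+\ell,\ \lambda_3+\ell-1,\ \lambda_4+\ell-1).$$
Substituting $1-q^z=q^{z/2}[z]$ into the definitions of [1] gives the following table. In the Racah case, omit the powers of $q$.

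| In [1] | Here |
|---|---|
| $\check\xi_\ell(x;\lambda),\ \check\xi_\ell(x;\lambda+\delta),\ \check P_{\ell,n}(x;\lambda)$ | $\xi,\ \xi^+,\ Q_n$ |
| $\eta(x;\lambda+\ell\delta)$ | $q^{(d+1)/2}\eta^+$ |
| $\varphi(x;\lambda+\ell\delta+\tilde\delta)$ | $[2x+d+1]/[d+1]$ |
| $v_1^B,\ v_1^D$ at $\lambda+\ell\delta$ | $-q^{s/2}u/[d+1],\ -q^{s/2}\bar u/[d+1]$ |
| $\hat f_{\ell,n},\ \hat b_{\ell,n},\ s_\ell$ | $q^{s/2}\varepsilon_n/[c],\ q^{c/2}[c],\ q^{(s-c)/2}K$ |
| $\psi_\ell(x)^2/\check\xi_\ell(1)$ | $\rho(x)$ |
| $\mathcal B_\ell$ | $\mathcal B$ |
| $\mathcal F_\ell,\ \widetilde{\mathcal H}_\ell,\ \mathcal E_{\ell,n}$ | $q^{(c+s)/2}$ times $\mathcal F,\ H,\ E_n$ |

**Norms.** The norm in (e) equals $h_n\hat b_{\ell,n}s_\ell/\hat f_{\ell,n}$, which is $d_{\ell,n}^{-2}$ in [1].

**The symmetric Hamiltonian.** Up to the factor $q^{(c+s)/2}$, the potentials of [1] are
$$B_\ell=J_1\,\frac{\xi^+(x+1)}{\xi^+(x)},\qquad D_\ell=J_2\,\frac{\xi^+(x-1)}{\xi^+(x)}.$$
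The matrix $H$ has diagonal $B_\ell+D_\ell$, and its $(x,x+1)$ and $(x+1,x)$ entries are negative with product $B_\ell(x)D_\ell(x+1)$. By (b) and (e), $\rho^{1/2}H\rho^{-1/2}$ is symmetric. It is therefore the Hamiltonian $\mathcal H_\ell$ of [1], up to the same factor, and its eigenvectors are $\rho^{1/2}Q_n$.

**Shape invariance.** Comparing diagonals and products of opposite off-diagonal entries in $\mathcal F\mathcal B=H^++E_1$ gives
$$B_\ell(x)+D_\ell(x+1)=B^+_\ell(x)+D^+_\ell(x)+E_1,$$
$$B_\ell(x+1)D_\ell(x+1)=B_\ell^+(x)D^+_\ell(x+1).$$
These are the two shape invariance conditions of [1]. The constant $\kappa=q^{-1}$ appears there because $+$ multiplies $q^{(c+s)/2}$ by $q$.
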